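\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Green}{\mathrm{G}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ov}{\overline}

\title{Level lines with logarithmic singularities:\\
reduced Green's energy from one Gaussian shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
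\maketitle

\begin{abstract}
Liu, Lupu and Wu showed that adding logarithmic singularities to the Gaussian free field in a polygon weights the law of its level lines by an explicit density, whose main factor is the exponential of reduced Green's energy. We give a short proof of their theorem, for any number of curves and any real strengths. We spread each singularity over a small disc and remove it by a Cameron--Martin shift. By the mean value property, the spreading causes no error as long as the curves stay outside the discs. The density of all the curves is then a ratio of two Gaussian Laplace transforms. Beyond standard facts on the field without singularities, the proof needs no Loewner equation, no It\^o calculus and no induction.
\end{abstract}

\tableofcontents

\section{Introduction}

The planar Gaussian free field (GFF) is the Gaussian random distribution whose covariance is Green's function. It has no pointwise values, yet it has level lines: these are curves of $\mathrm{SLE}_4$ type, characterized by the conditional law of the field in their complement~\cite{Dub09, SS13}. They are well understood for piecewise constant boundary data~\cite{WW17, ASW19, PW19, Kar22}. Liu, Lupu and Wu~\cite{LLW26} recently determined how their law changes when the field has logarithmic singularities at interior points. This article gives a simpler proof of that result.

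\paragraph*{The singular field.}
Let $\Omega\subsetneq\C$ be simply connected with locally connected boundary. Let $N\ge 1$ and let $x_1,\ldots,x_{2N}$ be distinct boundary points (prime ends) in counterclockwise order, with $x_{2N+1}=x_1$. Write $\Gamma_0$ for the bounded harmonic function with boundary values
\begin{equation}\label{eqn::data}
\pi \text{ on }\partial^+\Omega=\cup_{j=1}^N(x_{2j-1}x_{2j}),\qquad 0\text{ on }\partial^-\Omega=\cup_{j=1}^N(x_{2j}x_{2j+1}).
\end{equation}
Green's function $\Green_\Omega(z,w)$ is normalized to behave like $-\log|z-w|$ near the diagonal, and $\Gamma$ is the GFF with mean $\Gamma_0$ and covariance $\Green_\Omega$. Given distinct points $\bs{u}=(u_1,\ldots,u_M)$ of $\Omega$ and strengths $\bs{\gamma}\in\R^M$, the singular field is
\begin{equation}\label{eqn::field}
\Phi=\Gamma+\sum_{\ell=1}^M\gamma_\ell\,\Green_\Omega(u_\ell,\cdot).
\end{equation}

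\subsection{Reduced Green's energy}

Throughout, $D$ is an open subset of $\Omega$ with simply connected components. We set $\Green_D(z,w)=0$ unless $z,w$ lie in the same component of $D$, and $\CR(D;u)$ is the conformal radius, seen from $u$, of the component containing $u$. The following quantity comes from the work of Viklund and Witt Nystr\"om on competitive Hele-Shaw flow~\cite{VN24}. We normalize it as in~\cite{LLW26}:
\begin{equation}\label{eqn::energy}
\LE_{\bs{\gamma}}(D;\bs{u})=\sum_{1\le i<k\le M}\gamma_i\gamma_k\,\Green_D(u_i,u_k)+\sum_{\ell=1}^M\frac{\gamma_\ell^2}{2}\log\CR(D;u_\ell).
\end{equation}

\begin{theorem}\label{thm::main}
For every $\bs{\gamma}\in\R^M$, the level lines $\bs{\eta}=(\eta^1,\ldots,\eta^N)$ of $\Phi$ from $x_1,x_3,\ldots,x_{2N-1}$ exist and are determined by $\Phi$. Their law $\PP_{\bs{\gamma}}$ is absolutely continuous with respect to $\PP=\PP_{\bs{0}}$, with
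\begin{equation}\label{eqn::RN}
\frac{\ud\PP_{\bs{\gamma}}}{\ud\PP}(\bs{\eta})
=\frac{\exp\left(\LE_{\bs{\gamma}}(\Omega\setminus\bs{\eta};\bs{u})\right)}{\exp\left(\LE_{\bs{\gamma}}(\Omega;\bs{u})\right)}
\prod_{\ell=1}^M\frac{\one\{u_\ell\in\Omega^+_{\bs{\eta}}\}\,\ee^{\pi\gamma_\ell}+\one\{u_\ell\in\Omega^-_{\bs{\eta}}\}}{\exp(\gamma_\ell\Gamma_0(u_\ell))}.
\end{equation}
Here $\Omega^{\pm}_{\bs{\eta}}$ is the union of the components of $\Omega\setminus\bs{\eta}$ adjacent to $\partial^{\pm}\Omega$. The density is at most $C_{\bs{\gamma}}:=\exp(\pi\sum_\ell|\gamma_\ell|)$.
\end{theorem}

Formula~\eqref{eqn::RN} is~\cite[Theorem~1.1]{LLW26}; the other assertions come out of the proof. The definition of level lines is recalled in Section~\ref{subsec::pre_GFF}. We use no result of~\cite{LLW26}, and we do not revisit the Brownian representation or the applications given there.

\subsection{Strategy and earlier work}

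The proof in~\cite[Section~3]{LLW26} grows one curve at a time. It finds a local martingale for $\mathrm{SLE}_4$ by It\^o's formula, couples the weighted curve with $\Phi$ by a second martingale calculation, identifies the terminal value of the weight, and concludes by induction on $N$. For one singularity, a coupling through the radial Loewner equation is given in~\cite[Proposition~1.3]{HW26}. We change the measure on the field instead, once for all the curves.
\begin{itemize}
\item Replace each point mass $\gamma_\ell\delta_{u_\ell}$ by a radial bump in a disc of radius $\eps$. A single weighting turns the resulting field into an ordinary GFF. Until they reach the discs, the level lines of this GFF are exactly those of $\Phi$; see Lemma~\ref{lem::transfer}.
\item The conditional expectation of the weight, given the $N$ stopped curves, is a Gaussian Laplace transform. Its mean gives the product in~\eqref{eqn::RN} and its variance gives the energy; see Lemma~\ref{lem::density}.
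\item This density is at most $C_{\bs{\gamma}}$ for every $\eps$. Hence the curves are unlikely to reach small discs, and the stopping can be removed.
\end{itemize}

The individual tools are known. Weighting by the exponential of a circle average, so as to add a truncated Green's function, is the rooted measure construction of Duplantier and Sheffield~\cite{DS11}. Aru, Sep\'ulveda and Werner transport local sets by a Cameron--Martin shift in order to change boundary data~\cite[Section~3.1]{ASW19}, and Lemma~\ref{lem::transfer} adapts their argument to interior singularities. The one-point form of the calculation in Lemma~\ref{lem::density} was used by Aru, Powell and Sep\'ulveda to condition the Liouville measure on a local set~\cite[Section~4]{APS20}. In conformal field theory, it corresponds to the principle that correlations of vertex fields are martingale observables~\cite{KM13}. Boundedness of the weight is also how~\cite[Lemma~3.3]{LLW26} reaches the end of a curve. Our contribution is to observe that these Gaussian arguments suffice for the whole theorem.

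\paragraph*{Outline.}
Section~\ref{sec::pre} contains an identity for Green's function and the facts we quote about the field without singularities. Section~\ref{sec::levellines} contains the proof of Theorem~\ref{thm::main}.

\section{Preliminaries}\label{sec::pre}

\subsection{Green's function and the mean value property}

For a signed measure $\nu$, write $(f,\nu)=\int f\,\ud\nu$ and $\Green_D\nu=\int\Green_D(\cdot,w)\,\nu(\ud w)$. Test functions are viewed as measures. We set $\mu=\sum_\ell\gamma_\ell\delta_{u_\ell}$, so that $\Phi=\Gamma+\Green_\Omega\mu$.

The parameter $\eps$ runs over a sequence decreasing to $0$, and is small enough for the discs $B(u_\ell,\eps)$ to have disjoint closures contained in $\Omega$. Let $B_\eps$ be the union of these open discs. Fix $\rho_\eps\in C_c^\infty(B_\eps)$ whose restriction to each $B(u_\ell,\eps)$ is radial about $u_\ell$ and has integral $\gamma_\ell$. The mean value property says that
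\begin{equation}\label{eqn::meanvalue}
(f,\rho_\eps)=(f,\mu)\qquad\text{for every $f$ harmonic in $B_\eps$.}
\end{equation}

\begin{lemma}\label{lem::green}
If $B_\eps\subset D\subset\Omega$, then
\begin{align}
\Green_\Omega\mu-\Green_\Omega\rho_\eps&=\Green_D\mu-\Green_D\rho_\eps\qquad\text{in }D,\label{eqn::potential}\\
\tfrac12(\Green_D\rho_\eps,\rho_\eps)-\tfrac12(\Green_\Omega\rho_\eps,\rho_\eps)&=\LE_{\bs{\gamma}}(D;\bs{u})-\LE_{\bs{\gamma}}(\Omega;\bs{u})\le 0.\label{eqn::variance}
\end{align}
\end{lemma}

\begin{proof}
The logarithmic poles cancel in $K=\Green_D-\Green_\Omega$. Thus $K$ is harmonic in each variable on $D\times D$, and $K(u,u)=\log\CR(D;u)-\log\CR(\Omega;u)$. Applying~\eqref{eqn::meanvalue} in one variable gives~\eqref{eqn::potential}. Applying it in both variables turns the left side of~\eqref{eqn::variance} into $\frac12\sum_{i,k}\gamma_i\gamma_kK(u_i,u_k)$, which is the difference of the energies. Finally, by Dirichlet's principle,
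\[
(\Green_D\rho_\eps,\rho_\eps)=\sup_{f\in C_c^\infty(D)}\Big(2(f,\rho_\eps)-\frac1{2\pi}\int|\nabla f|^2\Big),
\]
and this is increasing in $D$.
\end{proof}

\subsection{GFF and level lines}\label{subsec::pre_GFF}

\paragraph*{Gaussian shift.}
Let $\GFF(D;m)$ be the law of the Gaussian random distribution $X$ on $D$ with mean $m$ and covariance $\Green_D$. It is characterized by
\begin{equation}\label{eqn::laplace}
\E\big[\ee^{(X,\rho)}\big]=\exp\Big((m,\rho)+\tfrac12(\Green_D\rho,\rho)\Big),\qquad \rho\in C_c^\infty(D).
\end{equation}
Weighted measures are always normalized to have mass one. Dividing~\eqref{eqn::laplace} at $\rho+f$ by~\eqref{eqn::laplace} at $\rho$ gives the Cameron--Martin formula:
\begin{equation}\label{eqn::CM}
\GFF(D;m)\ \text{ weighted by }\ \ee^{(X,\rho)}\ \text{ is }\ \GFF(D;m+\Green_D\rho).
\end{equation}

\paragraph*{Level lines.}
An \emph{arc} from $x_{2j-1}$ is a continuous simple curve $\xi:[0,T]\to\ov{\Omega}$ with $\xi(0)=x_{2j-1}$ and $\xi(0,T)\subset\Omega$. It is parameterized by capacity and held constant after time $T$. We identify an arc, or a family of disjoint arcs, with its trace $A$. Let $h_A$ be the bounded harmonic function in $\Omega\setminus A$ with the values~\eqref{eqn::data} on $\partial\Omega$, the value $\pi$ on the right side of each arc, and the value $0$ on the left side. Then $0\le h_A\le\pi$. If $\bs{\eta}$ consists of $N$ disjoint arcs joining the odd marked points to the even ones, then
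\begin{equation}\label{eqn::terminal}
h_{\bs{\eta}}=\pi\text{ in }\Omega^+_{\bs{\eta}},\qquad h_{\bs{\eta}}=0\text{ in }\Omega^-_{\bs{\eta}}.
\end{equation}

Let $\nu\in\{0,\mu\}$ and let $X$ have law $\GFF(\Omega;\Gamma_0+\Green_\Omega\nu)$. A random arc $\xi$ coupled with $X$ is a \emph{partial level line} of $X$ if, for every stopping time $\tau\le T$ of $\xi$ and for $A=\xi[0,\tau]$,
\begin{equation}\label{eqn::markov}
\text{given $A$, the field $X|_{\Omega\setminus A}$ has law }\GFF\big(\Omega\setminus A;\,h_A+\Green_{\Omega\setminus A}\nu\big).
\end{equation}
This is the usual coupling condition~\cite{SS13,WW17}, and for $\nu=\mu$ it is the one used in~\cite[Lemma~3.2]{LLW26}. It is preserved when $\xi$ is stopped at a stopping time. \emph{The level line} from $x_{2j-1}$ is the maximal partial level line: every partial level line from $x_{2j-1}$ is almost surely an initial segment of it. We do not assume that it exists when $\nu=\mu$, nor that it avoids the singularities.

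\paragraph*{The field without singularities.}
The following standard facts describe the reference measure $\PP$. They are the only results on level lines that we use.

\begin{proposition}\label{prop::classical}
Let $X$ have law $\GFF(\Omega;\Gamma_0)$.
\begin{itemize}
\item[(1)] The level lines of $X$ from $x_1,x_3,\ldots,x_{2N-1}$ exist and are measurable functions of $X$. Almost surely they are disjoint and end at the even marked points. A fixed point of $\Omega$ almost surely lies on none of them.
\item[(2)] Fix a compact subset of $\Omega$, and stop each level line at its first visit to this set, if there is one. Given the resulting family $A$, the field $X|_{\Omega\setminus A}$ has law $\GFF(\Omega\setminus A;h_A)$.
\end{itemize}
\end{proposition}

Existence, uniqueness and continuity of each curve are~\cite[Theorems~1.1.1--1.1.3]{WW17}; see also~\cite[Lemma~15]{ASW19}. Uniqueness covers partial level lines, because these can be completed by the level line of the conditional field from their tip. Each curve is an $\mathrm{SLE}_4(\underline{\rho})$, and so misses fixed interior points. For disjointness and~(2), see~\cite[Proposition~A.1]{Kar22}; item~(2) is an instance of the rule for unions of local sets~\cite[Lemmas~3.10 and~3.11]{SS13}.

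\section{Level lines of the singular field}\label{sec::levellines}

In Section~\ref{subsec::cutoff} we identify the level lines of $\Phi$ and their law until they reach $\ov{B_\eps}$. In Section~\ref{subsec::proof} we show that, for small $\eps$, they do not reach it.

\subsection{Level lines with cutoff}\label{subsec::cutoff}

Let $\sP$ be the probability measure on a space carrying $\Gamma$ and any curves coupled with it. Set
\[
\Phi_\eps=\Gamma+\Green_\Omega\rho_\eps,
\]
and let $\sQ_\eps$ be $\sP$ weighted by $\ee^{-(\Phi_\eps,\rho_\eps)}$. We also write $\sP[\cdot]$ and $\sQ_\eps[\cdot]$ for expectations. The two measures are equivalent, and
\begin{equation}\label{eqn::weight}
\frac{\ud\sP}{\ud\sQ_\eps}=\frac{\ee^{(\Phi_\eps,\rho_\eps)}}{\sQ_\eps\big[\ee^{(\Phi_\eps,\rho_\eps)}\big]}.
\end{equation}
By~\eqref{eqn::CM}, the law of $\Phi_\eps$ under $\sQ_\eps$ is $\GFF(\Omega;\Gamma_0)$, so Proposition~\ref{prop::classical} applies to it.

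For an arc $\xi$, let $[\xi]_\eps$ be $\xi$ stopped at its first visit to $\ov{B_\eps}$, or all of $\xi$ if there is no visit. Let $\bs{\xi}_\eps=(\xi^1_\eps,\ldots,\xi^N_\eps)$ be the level lines of $\Phi_\eps$ under $\sQ_\eps$, each stopped in this way. They are measurable functions of $\Phi$, because $\Phi-\Phi_\eps$ is deterministic.

\begin{lemma}\label{lem::transfer}
Under $\sP$, the arc $\xi^j_\eps$ is a partial level line of $\Phi$. If $\xi$ is any partial level line of $\Phi$ from $x_{2j-1}$, then $[\xi]_\eps$ is almost surely an initial segment of $\xi^j_\eps$.
\end{lemma}

\begin{proof}
Let $A$ be a random arc disjoint from the open set $B_\eps$, and let $D=\Omega\setminus A$. The following statements about conditional laws given $A$ are equivalent.
\begin{itemize}
\item[(a)] Under $\sP$, the field $\Phi|_D$ has law $\GFF(D;h_A+\Green_D\mu)$.
\item[(b)] Under $\sP$, the field $\Phi_\eps|_D$ has law $\GFF(D;h_A+\Green_D\rho_\eps)$.
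\item[(c)] Under $\sQ_\eps$, the field $\Phi_\eps|_D$ has law $\GFF(D;h_A)$.
\end{itemize}
Indeed, $\Phi-\Phi_\eps=\Green_D\mu-\Green_D\rho_\eps$ in $D$ by~\eqref{eqn::potential}, so (a) and (b) are equivalent. By Bayes' rule, the conditional laws under $\sP$ and under $\sQ_\eps$ are obtained from each other by weighting with $\ee^{\pm(\Phi_\eps,\rho_\eps)}$. Since $\rho_\eps\in C_c^\infty(D)$, formula~\eqref{eqn::CM} shows that (b) and (c) are equivalent.

Consequently, an arc disjoint from $B_\eps$ is a partial level line of $\Phi$ under $\sP$ if and only if it is a partial level line of $\Phi_\eps$ under $\sQ_\eps$. Apply this to $\xi^j_\eps$ for the first assertion. For the second, apply it to $[\xi]_\eps$ and use the maximality of the level line of $\Phi_\eps$.
\end{proof}

For a family $A$ of disjoint arcs avoiding $u_1,\ldots,u_M$, define
\[
R(A)=\exp\Big((h_A-\Gamma_0,\mu)+\LE_{\bs{\gamma}}(\Omega\setminus A;\bs{u})-\LE_{\bs{\gamma}}(\Omega;\bs{u})\Big).
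\]
By~\eqref{eqn::terminal}, the right side of~\eqref{eqn::RN} is $R(\bs{\eta})$. From $|h_A-\Gamma_0|\le\pi$ and the inequality in~\eqref{eqn::variance}, we have $R\le C_{\bs{\gamma}}$.

\begin{lemma}\label{lem::density}
On the $\sigma$-algebra generated by $\bs{\xi}_\eps$, the density of $\sP$ with respect to $\sQ_\eps$ is $R(\bs{\xi}_\eps)$.
\end{lemma}

\begin{proof}
Let $D=\Omega\setminus\bs{\xi}_\eps$, which contains $B_\eps$. By~\eqref{eqn::weight}, Proposition~\ref{prop::classical}(2) and~\eqref{eqn::laplace}, the density is
\[
\frac{\sQ_\eps\big[\ee^{(\Phi_\eps,\rho_\eps)}\,\big|\,\bs{\xi}_\eps\big]}{\sQ_\eps\big[\ee^{(\Phi_\eps,\rho_\eps)}\big]}
=\frac{\exp\big((h_{\bs{\xi}_\eps},\rho_\eps)+\frac12(\Green_D\rho_\eps,\rho_\eps)\big)}{\exp\big((\Gamma_0,\rho_\eps)+\frac12(\Green_\Omega\rho_\eps,\rho_\eps)\big)}.
\]
This equals $R(\bs{\xi}_\eps)$ by~\eqref{eqn::meanvalue} and~\eqref{eqn::variance}.
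\end{proof}

\subsection{Proof of Theorem~\ref{thm::main}}\label{subsec::proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
\emph{The cutoff disappears.} Let $E_\eps=\{\bs{\xi}_\eps\cap\ov{B_\eps}=\emptyset\}$ be the event that no curve is stopped. By Lemma~\ref{lem::density},
\begin{equation}\label{eqn::nohit}
\sP[E_\eps^c]\le C_{\bs{\gamma}}\,\sQ_\eps[E_\eps^c]=C_{\bs{\gamma}}\,\PP\big[\bs{\eta}\cap\ov{B_\eps}\ne\emptyset\big]\longrightarrow 0\qquad\text{as }\eps\to0,
\end{equation}
because under $\PP$ the curves form a closed set that almost surely misses $u_1,\ldots,u_M$.

For $\delta<\eps$, the partial level line $\xi^j_\eps$ misses $\ov{B_\delta}$, so it is an initial segment of $\xi^j_\delta$ by Lemma~\ref{lem::transfer}. It ends either at its first visit to $\ov{B_\eps}$, or on $\partial\Omega$, where an arc cannot be continued. Hence $[\xi^j_\delta]_\eps=\xi^j_\eps$, and $\bs{\xi}_\delta=\bs{\xi}_\eps$ on $E_\eps$. Together with~\eqref{eqn::nohit}, this shows that the events $E_\eps$ increase to an event of probability one, on which $\bs{\xi}_\eps$ is eventually constant. Call its final value $\bs{\eta}$. It is a measurable function of $\Phi$, it avoids $u_1,\ldots,u_M$, and $[\eta^j]_\eps=\xi^j_\eps$ for all $j$ and $\eps$.

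\medbreak
\emph{The curves $\bs{\eta}$ are the level lines of $\Phi$.} Let $A=\eta^j[0,\tau]$ for a stopping time $\tau$. Then $[A]_\eps$ is $\xi^j_\eps$ run up to a stopping time, so it satisfies~\eqref{eqn::markov} by Lemma~\ref{lem::transfer}. The event $\{A\cap\ov{B_\eps}=\emptyset\}$ can be read from either $A$ or $[A]_\eps$, and the two arcs agree on it. Thus~\eqref{eqn::markov} holds for $A$ on this event. These events increase to an event of probability one, so $\eta^j$ is a partial level line.

Let $\xi$ be another partial level line from $x_{2j-1}$. By Lemma~\ref{lem::transfer}, $[\xi]_\eps$ is an initial segment of $\eta^j$. On $E_\eps$ it therefore misses $\ov{B_\eps}$ and equals $\xi$. Hence $\eta^j$ is maximal.

\medbreak
\emph{The law of $\bs{\eta}$.} On $E_\eps$ we have $\bs{\eta}=\bs{\xi}_\eps$. For measurable $F\ge0$, Lemma~\ref{lem::density} gives
\[
\sP\big[F(\bs{\eta})\one_{E_\eps}\big]=\sQ_\eps\big[F(\bs{\xi}_\eps)R(\bs{\xi}_\eps)\one_{E_\eps}\big]=\int F(\bs{\eta})R(\bs{\eta})\,\one\{\bs{\eta}\cap\ov{B_\eps}=\emptyset\}\,\PP(\ud\bs{\eta}).
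\]
Letting $\eps\to0$, monotone convergence yields $\ud\PP_{\bs{\gamma}}=R\,\ud\PP$. This is~\eqref{eqn::RN}, and $R\le C_{\bs{\gamma}}$.
\end{proof}

\end{document}
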